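\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stokes system]{A short proof of weighted $L_q$-estimates for the stationary Stokes system with partially BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim on the unique solvability of the stationary Stokes system in weighted Sobolev spaces, for partially BMO coefficients on a bounded Reifenberg flat domain. The proof covers every $q\in(1,\infty)$ and every $A_q$ weight on the domain, and it also gives their estimates in the whole space and in a half space. It consists of one level set estimate, applied first to a model problem and then to the system itself. It needs no reverse H\"older inequality for solutions, no H\"older estimates, and no sharp functions.
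\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the Dirichlet problem
\begin{equation}\label{eq:S}
\begin{cases}
\cL u+\nabla p=D_\alpha f_\alpha &\text{in }\Omega,\\
\dv u=g &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\qquad \cL u=D_\alpha(A^{\alpha\beta}D_\beta u),
\end{equation}
in a domain $\Omega\subseteq\bR^d$, $d\ge2$. Repeated indices are summed, and the $d\times d$ matrices $A^{\alpha\beta}$ are bounded and strongly elliptic. They are partially BMO in the sense of Krylov \cite{Kr}: on each small ball they are close in the mean to measurable functions of one coordinate. This allows, for example, a viscosity that jumps across the interface between two fluids.

For coefficients with small mean oscillation in all variables on a Reifenberg flat domain, $L_q$-estimates were obtained by Choi and Lee \cite{CL}, and estimates with $A_{q/2}$ weights, $q>2$, by Byun and So \cite{BS}. Dong and Kim treated partially BMO coefficients, first on Lipschitz domains with small constant \cite{DK1}. In \cite{DK2} they proved that $Du$ and $p$ are bounded by the data in $L_q(\omega\,dx)$ on a Reifenberg flat domain, for all $q\in(1,\infty)$ and $\omega\in A_q(\Omega)$, and that \eqref{eq:S} is uniquely solvable in this class.

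The proof in \cite{DK2}, which is the only one we know in this generality, has two parts. The unweighted theorem comes from a reverse H\"older inequality for $(Du,p)$, a decomposition of the solution in $L_2$, and a level set argument for maximal functions. The weighted theorem then comes from a second decomposition, mean oscillation estimates, and the generalized Fefferman--Stein theorem of \cite{DKw} on Christ's dyadic cubes. Both parts depend on the regularity theory of \cite{DK1}. For elliptic problems there are more recent routes to weighted estimates, notably the real-variable method of Shen \cite{Sh} and the sparse bounds of Saari, Wang, and Wei \cite{SWW}. These take local estimates for solutions as their input, and for \eqref{eq:S} such estimates are the main part of the work.

We prove all three main theorems of \cite{DK2} by one argument, starting from the $L_2$ theory. It rests on three observations.

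First, it is enough to show that, on each small ball, $|(Du,p)|$ exceeds a fixed multiple of its $L_t$-average only on a set of small measure, provided the data are small there (Lemma \ref{lem:density}). This holds for every $t>1$. Since the conclusion concerns only the measure of a set, the loss of exponent caused by freezing the coefficients is harmless, and the strip in which the domain differs from a half space can be discarded. The conclusion also passes at once to the measure $\omega\,dx$.

Second, the only input for this local estimate is the $L_s$-solvability, for some $s<t$, of the model problem, in which $\Omega$ is a half space and the coefficients depend only on $x_1$. Indeed, the errors produced by cutting off a solution are in divergence form after one tangential differentiation. Hence the global estimate controls the tangential derivatives of $Du$ and $p$ together, and a local $L_\infty$ estimate follows (Lemma \ref{lem:Lip}).

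Third, the argument supplies this input itself. With $s=2$ it solves the model problem for exponents above $2$, and duality covers those below $2$. With $s$ close to $1$ it then reaches every $A_q$ weight.

The individual devices are known. Level set estimates by comparison go back to Caffarelli and Peral \cite{CP}. They were adapted to Reifenberg flat domains by Byun and Wang \cite{BW}, and to weights by Mengesha and Phuc \cite{MP}. Weighted versions below the energy exponent appear in \cite{AP,CMP}. We use the exit time and truncation scheme of Acerbi and Mingione \cite{AM}. Estimating the tangential derivatives and the conormal flux, in place of the gradient, comes from the theory of laminates \cite{CKV} and, for the Stokes system, from \cite{DK1}. The cutoff near the boundary is that of \cite{DKh,DK2}, and the difference quotients are Nirenberg's. Repeating an argument after duality has lowered the exponent is also familiar; see, for instance, \cite{SWW}. Our contribution is the arrangement described above. Beyond textbook analysis, we quote only the $L_2$-solvability of the divergence equation \cite{ADM} and basic properties of $A_q$ weights \cite{HPR}.

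Section \ref{sec:main} contains the assumptions and the theorems, and Section \ref{sec:aux} the standard facts that we need. We prove $L_\infty$ estimates for the model problem in Section \ref{sec:infty} and the level set estimate in Section \ref{sec:level}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

We write $x=(x_1,x')$, $\bR^d_+=\{x_1>0\}$, $B_r=B_r(0)$, and $\Omega_r(x)=\Omega\cap B_r(x)$. The ball of radius $r$ about the origin of $\bR^{d-1}$ is $B_r'$, the average of $h$ over $E$ is $(h)_E$, and $q'=q/(q-1)$. Domains are open and connected, and functions given on $\Omega$ are extended by zero.

The coefficients are measurable on $\bR^d$, and for some $\delta\in(0,1)$,
\begin{equation}\label{eq:ell}
|A|\le\delta^{-1},\qquad
\xi_\alpha\cdot A^{\alpha\beta}\xi_\beta\ge\delta\sum_\alpha|\xi_\alpha|^2
\quad\text{for all }\xi_1,\dots,\xi_d\in\bR^d.
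\end{equation}
Here $|A|$ is the Euclidean norm of the array $A=(A^{\alpha\beta}_{ij})$. Another choice of norm would change $\delta$, and $\rho$ below, only by dimensional factors. Both \eqref{eq:S} and \eqref{eq:ell} keep their form when $x$ and $u$ are rotated together.

We abbreviate
\[
U=(Du,p),\qquad F=(f_1,\dots,f_d,g).
\]
A \emph{solution} of \eqref{eq:S} is a pair $(u,p)$ whose zero extension lies in $W^1_{1,\rm loc}(\bR^d)^d\times L_{1,\rm loc}(\bR^d)$ and which satisfies
\begin{equation}\label{eq:weak}
\int_\Omega\big(D_\alpha\psi\cdot A^{\alpha\beta}D_\beta u+p\dv\psi+\phi\dv u\big)\,dx
=\int_\Omega F\cdot(D\psi,\phi)\,dx
\end{equation}
for all $\psi\in C_0^\infty(\Omega)^d$ and $\phi\in C_0^\infty(\Omega)$. Interchanging $(u,p)$ and $(\psi,\phi)$ on the left gives the \emph{adjoint system}, whose coefficients are $(A^{\beta\alpha})^{\rm tr}$.

For $x_0\in\partial\Omega$, we call $\Omega$ \emph{$\varepsilon$-flat} in $B_r(x_0)$, with respect to Cartesian coordinates centered at $x_0$, if in these coordinates
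\[
B_r\cap\{x_1>\varepsilon r\}\subset\Omega\cap B_r\subset\{x_1>-\varepsilon r\}.
\]

\begin{assumption}\label{as:1}
There is $R_0>0$ such that, whenever $x_0\in\partial\Omega$ and $0<r\le R_0$, the domain is $\frac1{16}$-flat in $B_r(x_0)$ with respect to some coordinates.
\end{assumption}

\begin{assumption}[$\rho$]\label{as:2}
There is $R_1\in(0,R_0]$ with the following property. Let $0<r\le R_1$, and let either $B_r(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. Then, in some Cartesian coordinates centered at $x_0$,
\[
(|A-\bar A|)_{B_r}\le\rho,\qquad\text{where }\bar A(x_1)=(A(x_1,\cdot))_{B_r'}.
\]
If $x_0\in\partial\Omega$, then $\Omega$ is also $\rho$-flat in $B_r(x_0)$ with respect to the same coordinates.
\end{assumption}

These are the assumptions of \cite{DK2}, and they pass to the adjoint system. A weight $\omega$ on $\Omega$ belongs to $A_q(\Omega)$ if
\[
[\omega]_{A_q}=\sup_{x\in\Omega,\ r>0}(\omega)_{\Omega_r(x)}\,\big(\omega^{-1/(q-1)}\big)_{\Omega_r(x)}^{q-1}<\infty.
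\]
We set $\omega(E)=\int_{E\cap\Omega}\omega\,dx$. The spaces $L_{q,\omega}(\Omega)$ and $W^1_{q,\omega}(\Omega)$ are taken with respect to $\omega\,dx$, and $\mathring W^1_{q,\omega}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in the latter. We drop $\omega$ when $\omega\equiv1$. Norms are over $\Omega$ unless another set is shown.

The following are Theorems 2.4, 2.6, and 2.7 of \cite{DK2}, in the arXiv numbering.

\begin{theorem}\label{thm:unw}
Let $q,q_1\in(1,\infty)$ and $q_1\ge qd/(q+d)$. There is $\rho=\rho(d,\delta,q)\in(0,1/16)$ for which the following holds. Suppose that $\diam\Omega\le K$ and that Assumptions \ref{as:1} and \ref{as:2} $(\rho)$ are satisfied. Let $f\in L_{q_1}$ and $F\in L_q$ with $(g)_\Omega=0$. Then \eqref{eq:S}, with $f+D_\alpha f_\alpha$ in place of $D_\alpha f_\alpha$, has exactly one solution $(u,p)\in\mathring W^1_q(\Omega)^d\times L_q(\Omega)$ with $(p)_\Omega=0$, and
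\[
\|U\|_{L_q}\le N\big(\|f\|_{L_{q_1}}+\|F\|_{L_q}\big),\qquad N=N(d,\delta,R_0,R_1,K,q,q_1).
\]
\end{theorem}

\begin{theorem}\label{thm:model}
Let $\Omega=\bR^d$ or $\bR^d_+$, $A=A(x_1)$, $q\in(1,\infty)$, and $\omega\in A_q(\Omega)$. Every solution of \eqref{eq:S} with $U,F\in L_{q,\omega}$ satisfies
\begin{equation}\label{eq:main}
\|U\|_{L_{q,\omega}}\le N\|F\|_{L_{q,\omega}}
\end{equation}
with $N=N(d,\delta,q,[\omega]_{A_q})$.
\end{theorem}

\begin{theorem}\label{thm:w}
Let $q\in(1,\infty)$, $\diam\Omega\le K$, and $\omega\in A_q(\Omega)$. There is $\rho=\rho(d,\delta,R_0,K,q,[\omega]_{A_q})\in(0,1/16)$ for which the following holds under Assumptions \ref{as:1} and \ref{as:2} $(\rho)$. For every $F\in L_{q,\omega}$ with $(g)_\Omega=0$, problem \eqref{eq:S} has exactly one solution $(u,p)\in\mathring W^1_{q,\omega}(\Omega)^d\times L_{q,\omega}(\Omega)$ with $(p)_\Omega=0$. It satisfies \eqref{eq:main} with $N=N(d,\delta,R_0,R_1,K,q,[\omega]_{A_q})$.
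\end{theorem}

\begin{remark}
On a bounded domain the condition $(g)_\Omega=0$ is necessary for solvability, so these statements contain the a priori estimates of \cite{DK2}. The constants depend on slightly fewer parameters than there: $\rho$ in Theorem \ref{thm:unw} does not depend on $R_0$ or $K$, and $N$ in Theorem \ref{thm:w} does not depend on $\omega(\Omega)$.
\end{remark}

We call the setting of Theorem \ref{thm:model} the \emph{model case}. In it, both assumptions hold for every $\rho>0$, with $R_0=R_1=\infty$.

\section{Auxiliary results}\label{sec:aux}

From now on, $\Omega$ is $\bR^d$, a half space, or a domain with $\diam\Omega\le K$ that satisfies Assumption \ref{as:1}. In the first two cases no constant depends on $R_0$ or $K$. The facts in this section are standard and do not use Assumption \ref{as:2}.

\begin{lemma}\label{lem:geom}
We have $|\Omega_r(x)|\ge8^{-d}|B_r|$ for $x\in\Omega$ and $r\le R_0$. If $\Omega$ is bounded, it is a John domain: there is $x_*$ with $B_{R_0/8}(x_*)\subset\Omega$ such that each $x\in\Omega$ is joined to $x_*$ by a curve $\Gamma$, parametrized by arc length from $x$, with $\dist(\Gamma(\ell),\partial\Omega)\ge\ell/N(d,R_0,K)$.
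\end{lemma}

\begin{proof}
For $x\in\Omega$ and $r\le R_0$ there is a point $x^r$ with $|x^r-x|\le r/4$ and $B_{r/8}(x^r)\subset\Omega$. Indeed, if $x$ itself does not qualify, take $y\in\partial\Omega\cap B_{r/8}(x)$ and put $x^r=x+re_1/4$ in the coordinates for $B_r(y)$. This proves the first claim.

Next, suppose that two balls of radius $r/8$ lie in $\Omega$ and that their centers are at most $3r/4$ apart. Then the segment between the centers has distance at least $r/16$ from $\partial\Omega$. For if $y\in\partial\Omega$ were closer, both balls would lie in $\Omega_r(y)$. In the coordinates for $B_r(y)$ the centers, and hence the segment, would then lie in $\{x_1\ge r/16\}$, a contradiction.

Fix $z\in\Omega$ and let $x_*=z^{R_0}$. Since $\Omega$ is connected and is covered by $N$ balls of radius $R_0/8$ centered in $\Omega$, there are points $x=z_0,\dots,z_n=z$ of $\Omega$ with $n\le N$ and $|z_{i+1}-z_i|\le R_0/4$. By the previous paragraph, we can take for $\Gamma$ the polygonal line through $\dots,x^{R_0/4},x^{R_0/2},z_0^{R_0},\dots,z_n^{R_0}$.
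\end{proof}

For $s\in(1,\infty)$ and $\Omega\ne\bR^d$, let $\cX_s(\Omega)$ consist of the pairs $(u,p)$ such that $u$ is in the completion of $C_0^\infty(\Omega)^d$ under $\|Du\|_{L_s}$ and $p\in L_s(\Omega)$, with $(p)_\Omega=0$ if $\Omega$ is bounded. It is a reflexive Banach space with the norm $\|U\|_{L_s}$. In a half space, the condition on $u$ says exactly that its zero extension is in $W^1_{s,\rm loc}(\bR^d)^d$ and $Du\in L_s$. One sees this by cutting off with the help of Hardy's inequality, translating, and mollifying.

\begin{lemma}\label{lem:L2}
Let $\Omega\ne\bR^d$ and $F\in L_2$, with $(g)_\Omega=0$ if $\Omega$ is bounded. Then \eqref{eq:S} has a unique solution in $\cX_2(\Omega)$, and $\|U\|_{L_2}\le N(d,\delta,R_0,K)\|F\|_{L_2}$.
\end{lemma}

\begin{proof}
By \cite{ADM}, on a bounded John domain every $g\in L_2$ with zero mean equals $\dv u_0$ for some $u_0\in\mathring W^1_2(\Omega)^d$ with $\|Du_0\|_{L_2}\le N\|g\|_{L_2}$. The constant is controlled by $d$, the John constant, $\dist(x_*,\partial\Omega)$, and $\diam\Omega$. In $\bR^d_+$ we obtain such a field $u_0$, in the completion above, for every $g\in L_2$: solve in the half balls $\Omega_R(0)$ with right-hand side $g-(g)_{\Omega_R(0)}$, where $N=N(d)$ by scaling, and take a weak limit as $R\to\infty$.

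The Lax--Milgram lemma on divergence free fields now gives a unique $u$ with $\dv(u-u_0)=0$ such that the functional $\psi\mapsto\int(f_\alpha-A^{\alpha\beta}D_\beta u)\cdot D_\alpha\psi\,dx$ vanishes whenever $\dv\psi=0$. This functional factors through $\dv$, so it equals $\int p\dv\psi\,dx$ for a unique admissible $p$. The bound for the divergence equation gives the estimates of $Du$ and $p$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $q\in(1,\infty)$ and $\omega\in A_q(\Omega)$. There are constants $1<t\le m<q$, $\theta>0$, and $N_0$, depending only on $d,R_0,K,q,[\omega]_{A_q}$, such that $t'>d$ and, for every ball $B$ centered in $\Omega$,
\begin{align}
\omega(B)\,(h^t)_{B\cap\Omega}^{m/t}&\le N_0\int_Bh^m\omega\,dx
&&\text{for all }h\ge0,\label{eq:W1}\\
\omega(E)&\le N_0\Big(\frac{|E|}{|B\cap\Omega|}\Big)^{\theta}\omega(B)
&&\text{for all }E\subset3B\cap\Omega.\label{eq:W2}
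\end{align}
If $\Omega$ is bounded, then $L_{t'}\subset L_{q,\omega}$ continuously and, with $N$ depending on the same parameters,
\begin{equation}\label{eq:W3}
\omega(\Omega)^{1/q}\|h\|_{L_t}\le N\|h\|_{L_{q,\omega}},\qquad
\|u\|_{L_{q,\omega}}\le N\|Du\|_{L_{q,\omega}}\quad\text{for }u\in\mathring W^1_{q,\omega}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geom}, Lebesgue measure is doubling on $\Omega$. Hence \cite[Theorems 1.1--1.3]{HPR} give $\varepsilon>0$, $\tilde q\in(1,q)$, and $N$, controlled by $q$, $[\omega]_{A_q}$, and the doubling constant, such that
\[
(\omega^{1+\varepsilon})_{B\cap\Omega}^{1/(1+\varepsilon)}\le N(\omega)_{2B\cap\Omega},\qquad
[\omega]_{A_{\tilde q}}\le N,\qquad
\|\cM h\|_{L_{q,\omega}}\le N\|h\|_{L_{q,\omega}}.
\]
Here $\cM$ is the maximal operator of $\Omega$. Put $\theta=\varepsilon/(1+\varepsilon)$, and take $t>1$ so close to $1$ that $m:=t\tilde q<q$ and $t'>\max\{d,q/\theta\}$.

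H\"older's inequality and the $A_{\tilde q}$ condition give \eqref{eq:W1}. Applying \eqref{eq:W1} to $h=1_B$ on $6B$ shows that $\omega(6B)\le N\omega(B)$. This, H\"older's inequality, and the bound for $\omega^{1+\varepsilon}$ on $3B$ give \eqref{eq:W2}. If $\Omega$ is bounded, then $\omega\in L_{1+\varepsilon}$ implies $L_{t'}\subset L_{q/\theta}\subset L_{q,\omega}$. The first inequality in \eqref{eq:W3} follows from \eqref{eq:W1} with $B\supset\Omega$. The second follows from $|u|\le N|x|^{1-d}*|Du|\le NK\cM(|Du|)$ in $\Omega$, valid for $u\in C_0^\infty(\Omega)$.
\end{proof}

For $\omega\equiv1$, note that \eqref{eq:W1} and \eqref{eq:W2} hold with any $m=t>1$ and $\theta=N_0=1$.

\section{$L_\infty$ estimates}\label{sec:infty}

In this section $A=A(x_1)$. We write $H=\{x_1>a\}$, where $a\in\bR$, and $H_r=H\cap B_r$. We first show that tangential regularity alone makes $U$ bounded.

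\begin{lemma}\label{lem:emb}
Let $(u,p)\in W^1_1(H_{3/4})^d\times L_1(H_{3/4})$ satisfy the two equations in \eqref{eq:S} in $H_{3/4}$, with smooth $F$. Then
\[
\|U\|_{L_\infty(H_{1/2})}\le N\sum_{k=0}^d\|D_{x'}^kU\|_{L_1(H_{3/4})}+N\|F\|_{C^d(H_{3/4})}
\]
whenever the right-hand side is finite, where $N=N(d,\delta)$.
\end{lemma}

\begin{proof}
Put $\sigma_\alpha=A^{\alpha\beta}D_\beta u+pe_\alpha$ and $Z=(D_{x'}u,\sigma_1)$. We have
\[
D_1D_{x'}u=D_{x'}D_1u,\qquad D_1\sigma_1=D_\alpha f_\alpha-\sum_{\alpha\ge2}D_\alpha\sigma_\alpha,
\]
and $D_{x'}$ commutes with multiplication by $A$. Hence the right-hand side in the lemma bounds $\|D^\vartheta Z\|_{L_1(H_{3/4})}$ for every $\vartheta\in\{0,1\}^d$. Take $\eta\in C_0^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. For $x\in H$ the orthant $\{y:y_i>x_i\text{ for all }i\}$ lies in $H$. Integrating over it, after mollification, gives
\[
\|\eta Z\|_{L_\infty(H)}\le\|D_1\cdots D_d(\eta Z)\|_{L_1(H)}.
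\]

It remains to see that $|U|\le N(|Z|+|g|)$. The equation $\dv u=g$ bounds $D_1u_1$. The last $d-1$ components of $\sigma_1$ do not contain $p$, and they bound $D_1u_2,\dots,D_1u_d$ because the inverse of $[A^{11}_{ij}]_{i,j\ge2}$ has operator norm at most $\delta^{-1}$. The first component of $\sigma_1$ then bounds $p$.
\end{proof}

For $s\in(1,\infty)$, consider the following statement.
\begin{itemize}
\item[$(\mathrm P_s)$] \emph{For all $\delta$, all $A=A(x_1)$ satisfying \eqref{eq:ell}, and all $F\in L_s(\bR^d_+)$, problem \eqref{eq:S} in $\bR^d_+$ has a unique solution in $\cX_s(\bR^d_+)$, and $\|U\|_{L_s}\le N(d,\delta,s)\|F\|_{L_s}$.}
\end{itemize}
By translation it applies equally to $H$. Lemma \ref{lem:L2} gives $(\mathrm P_2)$. For other $s$ we keep $(\mathrm P_s)$ as a hypothesis until it is proved in Proposition \ref{prop:P}.

\begin{lemma}\label{lem:Lip}
Assume $(\mathrm P_s)$, and let $a=-1$ or $a\ge0$. Suppose that $v\in W^1_s(B_1)^d$ vanishes in $B_1\setminus H$, that $\pi\in L_s(H_1)$, and that
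\[
\cL v+\nabla\pi=0,\qquad\dv v=0\qquad\text{in }H_1.
\]
Then $V=(Dv,\pi)$ satisfies $\|V\|_{L_\infty(H_{1/2})}\le N(d,\delta,s)\|V\|_{L_s(H_1)}$.
\end{lemma}

\begin{proof}
If $a=-1$, we subtract $(v)_{B_1}$ from $v$. If $a\ge0$, then $v$ vanishes on half of $B_1$. In both cases $\|v\|_{L_s(H_1)}\le N\|V\|_{L_s(H_1)}$ by the Poincar\'e inequality.

Let $3/4\le r<R\le1$, and take $\eta\in C_0^\infty(B_R)$ with $\eta=1$ on $B_r$. The pair $(\eta v,\eta\pi)\in\cX_s(H)$ satisfies
\[
\cL(\eta v)+\nabla(\eta\pi)=D_\alpha(A^{\alpha\beta}v\,D_\beta\eta)+b,\qquad
\dv(\eta v)=v\cdot\nabla\eta\qquad\text{in }H,
\]
where $b=(D_\alpha\eta)A^{\alpha\beta}D_\beta v+\pi\nabla\eta$. Take the difference quotient of this system with step $\tau$ in a direction $e_j$, $j\ge2$. Since
\[
\frac{b(x+\tau e_j)-b(x)}{\tau}=D_j\int_0^1b(x+\xi\tau e_j)\,d\xi,
\]
the result is a system of the form \eqref{eq:S}, and the $L_s$-norm of its data is at most $N\||v|+|V|\|_{L_s(H_R)}$, uniformly in $\tau$. Applying $(\mathrm P_s)$ and letting $\tau\to0$, we obtain
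\[
\big\||D_jv|+|D_jV|\big\|_{L_s(H_r)}\le N(d,\delta,s,R-r)\,\big\||v|+|V|\big\|_{L_s(H_R)}.
\]
Moreover, $(D_jv,D_j\pi)$, as a weak limit of difference quotients, satisfies the hypotheses of the lemma with $B_r$ in place of $B_1$. Performing this step $d$ times gives $\|D_{x'}^kV\|_{L_s(H_{3/4})}\le N\|V\|_{L_s(H_1)}$ for $k\le d$. Now apply Lemma \ref{lem:emb}.
\end{proof}

\section{Level set estimates}\label{sec:level}

We return to general coefficients. Given $\rho\in(0,1/16)$ and a solution of \eqref{eq:S}, we put
\[
h=|U|+\rho^{-1}|F|.
\]

\begin{lemma}\label{lem:density}
Let $1<s<t<\infty$, and assume $(\mathrm P_s)$ and Assumption \ref{as:2} $(\rho)$. There are $\kappa\ge1$ and $N$, depending only on $d,\delta,s,t$, with the following property. If $x_0\in\Omega$, $0<r\le R_1/6$, $\lambda>0$, and $(h^t)_{B_{8r}(x_0)}\le\lambda^t$, then
\[
\big|B_r(x_0)\cap\{|U|>\kappa\lambda\}\big|\le N\rho^{1-s/t}|B_r|.
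\]
\end{lemma}

\begin{proof}
If $B_{2r}(x_0)\subset\Omega$ (the interior case), put $y=x_0$ and $R=2r$. Otherwise (the boundary case), take $y\in\partial\Omega\cap B_{2r}(x_0)$ and put $R=6r$. In both cases
\[
B_r(x_0)\subset B_{R/2}(y),\qquad B_R(y)\subset B_{8r}(x_0).
\]
We use the coordinates and the coefficients $\bar A(x_1)$ that Assumption \ref{as:2} assigns to $B_R(y)$; note that $\bar A$ satisfies \eqref{eq:ell}. By scaling we may assume that $B_R(y)=B_1$ and $\lambda=1$. Then
\[
\|U\|_{L_t(B_1)}\le N,\qquad\|F\|_{L_t(B_1)}\le N\rho.
\]

In the interior case let $a=-1$ and $\chi\equiv1$. In the boundary case let $a=\rho$, and let $\chi(x_1)$ be $0$ for $x_1\le\rho$, $1$ for $x_1\ge2\rho$, and linear in between. With $H=\{x_1>a\}$, we have $H_1\subset\Omega$ in both cases. Set
\[
z=(1-\chi)u,\qquad\Sigma=B_1\cap\{|x_1|<2\rho\},\qquad\varepsilon=\rho^{1/s-1/t}.
\]
In the boundary case $u=0$ in $B_1\cap\{x_1<-\rho\}$. Thus $z=0$ in $B_1\setminus\Sigma$, and for almost every $x\in B_1$ with $\rho<x_1<2\rho$,
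\[
|\chi'u(x)|\le\frac1\rho\int_{-x_1}^{x_1}|D_1u(\xi,x')|\,d\xi,
\]
where the segment of integration lies in $\Sigma$. It follows that $\|Dz\|_{L_s(B_1)}\le N\|Du\|_{L_s(\Sigma)}$, which is trivially true in the interior case as well. Since $|\Sigma|\le N\rho$, $\|A-\bar A\|_{L_1(B_1)}\le N\rho$, and $|A-\bar A|\le2/\delta$, H\"older's inequality gives
\begin{equation}\label{eq:small}
\|Dz\|_{L_s(B_1)}+\big\||A-\bar A|\,|Du|\big\|_{L_s(B_1)}+\|F\|_{L_s(B_1)}\le N\varepsilon.
\end{equation}

In $H_1$, the pair $(\chi u,p)$ satisfies the Stokes equations with coefficients $\bar A$ and data
\[
\tilde f_\alpha=f_\alpha+(\bar A^{\alpha\beta}-A^{\alpha\beta})D_\beta u-\bar A^{\alpha\beta}D_\beta z,\qquad
\tilde g=g-\dv z.
\]
Extend these data by zero from $H_1$ to $H$, and let $(w,\varpi)\in\cX_s(H)$ be the corresponding solution given by $(\mathrm P_s)$. By \eqref{eq:small}, $W=(Dw,\varpi)$ satisfies $\|W\|_{L_s(H)}\le N\varepsilon$. Lemma \ref{lem:Lip} applies to $(v,\pi)=(\chi u-w,\,p-\varpi)$ and gives
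\[
\|V\|_{L_\infty(H_{1/2})}\le N\big\||U|+|Dz|+|W|\big\|_{L_s(H_1)}\le N_1,\qquad N_1=N_1(d,\delta,s,t).
\]
At almost every $x\in B_{1/2}\setminus\Sigma$, either $U=0$, or $x\in H_{1/2}$ and $U=V+W$. So with $\kappa=N_1+1$,
\[
\big|B_{1/2}\cap\{|U|>\kappa\}\big|\le|\Sigma|+\big|\{|W|>1\}\big|\le N\rho+N\varepsilon^s\le N\rho^{1-s/t}.\qedhere
\]
\end{proof}

The next proposition is an a priori estimate when $q_0=q$ and a regularity result when $q_0<q$.

\begin{proposition}\label{prop:main}
Let $1<s<t\le m<q_0\le q<\infty$, assume $(\mathrm P_s)$, and let $\omega\in A_q(\Omega)$ satisfy \eqref{eq:W1} and \eqref{eq:W2}. There are $\rho\in(0,1/16)$ and $N$, depending only on $d,\delta,\theta,N_0$ and the five exponents, such that the following holds for every solution of \eqref{eq:S} with $U\in L_{q_0,\omega}$ and $F\in L_{q,\omega}$.
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded and Assumption \ref{as:2} $(\rho)$ holds, then
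\[
\|U\|_{L_{q,\omega}}\le N\|F\|_{L_{q,\omega}}+NR_1^{-d/t}\omega(\Omega)^{1/q}\big(\|U\|_{L_t}+\|F\|_{L_t}\big).
\]
\item[(ii)] In the model case with $q_0=q$, we have $\|U\|_{L_{q,\omega}}\le N\|F\|_{L_{q,\omega}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Until $\rho$ is chosen, the constants $N$ do not depend on it. By \eqref{eq:W1}, $h\in L_{t,\rm loc}(\bR^d)$. Put $\lambda_0=|B_{R_1/18}|^{-1/t}\|h\|_{L_t}$ in case (i) and $\lambda_0=0$ in case (ii). With $\kappa$ from Lemma \ref{lem:density}, let
\[
\cA(\lambda)=\{x\in\Omega:|U(x)|>\kappa\lambda\},\qquad\gamma=\theta(1-s/t).
\]
We claim that
\begin{equation}\label{eq:level}
\omega(\cA(\lambda))\le N\rho^\gamma\lambda^{-m}\int_{\{h>\lambda/2\}}h^m\omega\,dx
\qquad\text{for }\lambda>\lambda_0.
\end{equation}

Let $x\in\cA(\lambda)$ be a Lebesgue point of $h^t$. The continuous function $r\mapsto(h^t)_{B_r(x)}^{1/t}$ exceeds $\lambda$ for small $r$. In case (i) it is less than $\lambda$ for $r\ge R_1/18$. In case (ii) it tends to zero as $r\to\infty$: by \eqref{eq:W1} it is at most $N\omega(B_r(x))^{-1/q}\|h\|_{L_{q,\omega}}$, and $\omega(B_r(x))\to\infty$ by \eqref{eq:W2} with $E=\Omega_1(x)$. So there is a largest $r$ at which it equals $\lambda$. The ball $B=B_r(x)$ satisfies
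\[
3r\le R_1/6,\qquad(h^t)_{24B}\le\lambda^t,\qquad(h^t1_{\{h>\lambda/2\}})_B^{1/t}\ge\lambda/2.
\]
By the first two properties, Lemma \ref{lem:density} applies to $3B$. With Lemma \ref{lem:geom} it gives $|3B\cap\cA(\lambda)|\le N\rho^{1-s/t}|B\cap\Omega|$. Using \eqref{eq:W2}, and then \eqref{eq:W1} with the third property, we get
\[
\omega(3B\cap\cA(\lambda))\le N\rho^\gamma\omega(B)
\le N\rho^\gamma\lambda^{-m}\int_{B\cap\{h>\lambda/2\}}h^m\omega\,dx.
\]
By the Vitali lemma, any compact set of such points $x$ is covered by the triples of finitely many disjoint balls of this kind. Summing over these balls and using inner regularity, we obtain \eqref{eq:level}.

For $S>0$ let $\Phi(\lambda)=\lambda^{q_0}\min\{\lambda,S\}^{q-q_0}$. Then $\Phi(\lambda)\le\lambda^q$, and $\Phi(c\lambda)\le c^q\Phi(\lambda)$ for $c\ge1$. Since $\lambda\Phi'(\lambda)\le q\Phi(\lambda)$ and $\lambda^{-q_0}\Phi(\lambda)$ is nondecreasing, we also have
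\[
\int_0^\tau\lambda^{-m}\Phi'(\lambda)\,d\lambda\le\frac{q}{q_0-m}\,\tau^{-m}\Phi(\tau).
\]
Integrating \eqref{eq:level} against $\Phi'(\lambda)\,d\lambda$ and using Fubini's theorem, we find
\begin{align*}
\int_\Omega\Phi(|U|)\,\omega\,dx
&\le\kappa^q\int_0^\infty\omega(\cA(\lambda))\,\Phi'(\lambda)\,d\lambda
\le N\lambda_0^q\,\omega(\Omega)+N\rho^\gamma\int_\Omega\Phi(2h)\,\omega\,dx\\
&\le N\lambda_0^q\,\omega(\Omega)+N_2\rho^\gamma\int_\Omega\Phi(|U|)\,\omega\,dx+N\rho^{\gamma-q}\|F\|_{L_{q,\omega}}^q,
\end{align*}
where the term with $\lambda_0$ is absent in case (ii). The constants do not depend on $S$, and the left-hand side is finite because $U\in L_{q_0,\omega}$. Fix $\rho$ with $N_2\rho^\gamma\le1/2$, absorb the middle term, and let $S\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:unw}, \ref{thm:model}, and \ref{thm:w}}\label{sec:proofs}

We first use Proposition \ref{prop:main} with $s=2$ to verify its hypothesis for all $s$.

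\begin{proposition}\label{prop:P}
The statement $(\mathrm P_s)$ holds for every $s\in(1,\infty)$.
\end{proposition}

\begin{proof}
Let $\Omega=\bR^d_+$, $A=A(x_1)$, and $q>2$. Since $(\mathrm P_2)$ holds, Proposition \ref{prop:main}\,(ii) applies with $\omega\equiv1$, $s=2$, and $t=m=(2+q)/2$. It gives $\|U\|_{L_q}\le N\|F\|_{L_q}$ for solutions in $\cX_q$, and hence uniqueness. By density, it suffices to prove existence for $F\in C_0^\infty(\bR^d_+)$. For the solution in $\cX_2$, difference quotients and $(\mathrm P_2)$ show that $D_{x'}^kU\in L_2$ for all $k$. Lemma \ref{lem:emb}, translated to balls with arbitrary centers, gives $U\in L_\infty$. Thus $U\in L_2\cap L_\infty\subset L_q$, so $(u,p)\in\cX_q$. This proves $(\mathrm P_q)$.

By the Hahn--Banach theorem, every functional on $\cX_{q'}$ is given by the right-hand side of \eqref{eq:weak} for some $F\in L_q$ of the same norm. So $(\mathrm P_q)$ says that the bilinear form in \eqref{eq:weak} defines an isomorphism $\cX_q\to\cX_{q'}^*$ whose inverse has norm at most $N$. Apply this to the adjoint system and transpose. By reflexivity, the original system defines an isomorphism $\cX_{q'}\to\cX_q^*$ with the same bound, which is $(\mathrm P_{q'})$.
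\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take $t$ and $m$ from Lemma \ref{lem:weights}, and apply Proposition \ref{prop:main}\,(ii) with $s=(1+t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w}]
Take $t,m,\theta,N_0$ from Lemma \ref{lem:weights}, and recall that $t'>d\ge2$. We apply Proposition \ref{prop:main}\,(i) with two sets of parameters, and let $\rho$ be the smaller of the two resulting values.

\emph{Step 1: solvability in $\cX_{t'}$.} Let $F\in L_{t'}$ with $(g)_\Omega=0$, and let $(u,p)\in\cX_2$ be the solution from Lemma \ref{lem:L2}. Apply the proposition with the weight $1$ and with $(\frac43,\frac32,\frac32,2,t')$ in place of $(s,t,m,q_0,q)$. Together with Lemma \ref{lem:L2}, it gives
\begin{equation}\label{eq:high}
\|U\|_{L_{t'}}\le N\|F\|_{L_{t'}}+N\|U\|_{L_2}\le N\|F\|_{L_{t'}}.
\end{equation}
Since $t'>d$, the zero extension of $u$ is continuous. It vanishes on $\partial\Omega$, because by Assumption \ref{as:1} every boundary point is a limit of exterior points. Hence $u\in\mathring W^1_{t'}(\Omega)^d$ and $(u,p)\in\cX_{t'}$. The same conclusions hold for the adjoint system.

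\emph{Step 2: the estimate and uniqueness.} Let $(u,p)$ be a solution in the class stated in the theorem. By \eqref{eq:W3}, $(u,p)\in\cX_t$ and $F\in L_t$. Given $G=(G_1,\dots,G_d,G_0)\in L_{t'}$, let $(v,\pi)\in\cX_{t'}$ be the solution from Step 1 of the adjoint system with data $(G_1,\dots,G_d,G_0-(G_0)_\Omega)$. By density, each of the two pairs can be used as a test pair for the other. Since $(p)_\Omega=0$, we obtain from \eqref{eq:high}
\[
\int_\Omega G\cdot U\,dx=\int_\Omega F\cdot(Dv,\pi)\,dx\le N\|F\|_{L_t}\|G\|_{L_{t'}}.
\]
Thus $\|U\|_{L_t}\le N\|F\|_{L_t}$. Now apply the proposition with the weight $\omega$, $s=(1+t)/2$, and $q_0=q$. By \eqref{eq:W3},
\[
\|U\|_{L_{q,\omega}}\le N\|F\|_{L_{q,\omega}}+N\omega(\Omega)^{1/q}\|F\|_{L_t}\le N\|F\|_{L_{q,\omega}}.
\]
This is \eqref{eq:main}, and uniqueness follows.

\emph{Step 3: existence.} By truncating $F$ and subtracting the mean of the last component, we find bounded $F^k$ with $(g^k)_\Omega=0$ and $F^k\to F$ in $L_{q,\omega}$. The solutions from Step 1 lie in $\mathring W^1_{q,\omega}(\Omega)^d\times L_{q,\omega}(\Omega)$, because $L_{t'}\subset L_{q,\omega}$ continuously. By Step 2 and \eqref{eq:W3} they form a Cauchy sequence in that space. The limit solves \eqref{eq:S} and satisfies $(p)_\Omega=0$.
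\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unw}]
Let $w$ be the Newtonian potential of $f1_\Omega$, normalized so that $f=D_\alpha(D_\alpha w)$ in $\Omega$. We have $|Dw|\le N|x|^{1-d}*|f1_\Omega|$. Since $q_1>1$ and $1/q_1-1/q\le1/d$, the Hardy--Littlewood--Sobolev and H\"older inequalities give $\|Dw\|_{L_q}\le N(d,K,q,q_1)\|f\|_{L_{q_1}}$. Replacing $f_\alpha$ by $f_\alpha+D_\alpha w$, we may assume that $f=0$.

The assertion is now Theorem \ref{thm:w} with $\omega\equiv1$. In its proof we may take $\theta=N_0=1$ and any $m=t$ with $t'>\max\{d,q,q'\}$. Hence $\rho$ depends only on $d$, $\delta$, and $q$.
\end{proof}

\end{document}
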